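\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title[Adjoint sheaves which are not spanned]{Ample and spanned line bundles whose adjoint sheaves have base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ample and globally generated line bundles $L$ on normal complex projective $n$-folds, such that $\omega_X\otimes L^{n-1}$ is not globally generated, are classified. The degree is arbitrary, and $X$ is only required to be Cohen--Macaulay and to satisfy Kodaira vanishing, so that all normal surfaces are covered. On smooth surfaces, the case of degree four left open by Besana and Di Rocco is shown to consist of the symmetric squares of elliptic and hyperelliptic curves. On manifolds of dimension at least three, $K+(n-1)L$ is globally generated as soon as it is nef.
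\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a complex projective variety $X$ of dimension $n\ge 2$. When $X$ is smooth and $L$ is very ample, the theorem of Sommese and Van de Ven \cite{SV}, see also \cite{BS}, says that $|K+(n-1)L|$ has base points only for projective space, quadrics, the Veronese surface and scrolls over curves. When $L$ is merely ample and spanned, Reider's theorem \cite{Re} gives the same answer on smooth surfaces with $L^2\ge5$.

The remaining degrees were studied by Besana and Di Rocco \cite{BD}. They proved that new exceptions appear only for $L^2=4$, and that the regular ones are double covers of a quadric cone. The irregular ones, case iv) of their Theorem 1.1, were not determined. They were shown to be quadruple planes with a reducible or nonreduced member of $|L|$ through each base point, and one family of examples was given.

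For singular varieties the adjunction mapping was investigated by Andreatta and Sommese \cite{AS}. Reider-type theorems on normal surfaces are due, among others, to Sakai \cite{Sa}, Kawachi and Ma\c{s}ek \cite{KM}, Enokizono \cite{En} and, for adjoint sheaves which need not be invertible, Larsen and Tenie \cite{LT}. These theorems do not require $L$ to be spanned, but they assume lower bounds on its degree.

In this paper the examples of \cite{BD} are shown to be the only ones, and the classification is carried out in every dimension and in the presence of singularities.

\begin{theo}\label{main}
Let $X$ be a complex projective variety of dimension $n\ge2$ which is smooth or, more generally, normal, Gorenstein and log canonical outside a finite set. Let $L$ be ample and spanned. Then $|K+(n-1)L|$ has a base point if and only if $(X,L)$ is one of the following:
\begin{itemize}
\item[i)] $(\PP^n,\calo(1))$, $(\PP^2,\calo(2))$, or a quadric in $\PP^{n+1}$ with $L=\calo(1)$;
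\item[ii)] a scroll over a smooth curve;
\item[iii)] a surface $w^2=F(u_0,u_1,v)$ in $\PP(1,1,2,2a+1)$, where $a\ge1$, $F(0,0,1)\neq0$ and $L=\calo(2)$;
\item[iv)] the symmetric square $T^{(2)}$ of a smooth curve of positive genus with a double cover $T\to\PP^1$, where $L$ is the pull-back of $\calo(1)$ under $T^{(2)}\to(\PP^1)^{(2)}=\PP^2$.
\end{itemize}
The base locus is $X$ in cases {\rm i)} and {\rm ii)}, one point in case {\rm iii)}, and a smooth rational curve in case {\rm iv)}.
\end{theo}

The Gorenstein hypothesis can be removed as well. What is really needed is the condition
\begin{equation}\tag{V}
X \text{ is Cohen--Macaulay, and } H^i(X,L^{-j})=0 \text{ for } i<n,\ j\ge1 .
\end{equation}
It holds on every normal surface and on every variety with rational singularities. It cannot be omitted, see Remark \ref{sharp}.

\begin{theo}\label{general}
Let $X$ be a normal complex projective variety of dimension $n\ge2$ and let $L$ be an ample and spanned line bundle satisfying {\rm (V)}. Let $\psi:X\to Y$ be the morphism given by $|L|$ onto its image. Then $\omega_X\otimes L^{n-1}$ fails to be spanned if and only if one of the following holds:
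\begin{itemize}
\item[i)] $\psi$ is an isomorphism onto a variety of minimal degree;
\item[ii)] $(X,L)$ is a scroll over a smooth curve;
\item[iii)] $\deg\psi\ge2$, $Y$ is a variety of minimal degree $k$, and the fibre of $\psi$ over some singular point of $Y$ has length $L^n-k+1$;
\item[iv)] $(X,L)$ is as in Theorem \ref{main} {\rm iv)}.
\end{itemize}
\end{theo}

The length in iii) is the largest possible one, and it is attained for every $k\ge2$. Finally, in dimension at least three the $n-1$ line bundles may be different.

\begin{theo}\label{mixed}
Let $X$ be as in Theorem \ref{main}, with $n\ge3$, and let $L_1,\dots,L_{n-1}$ be ample and spanned. Then $K+L_1+\dots+L_{n-1}$ is spanned if and only if it is nef.
\end{theo}

Several ingredients are borrowed. As in \cite{BD}, the starting point is Sommese's argument with holomorphic $1$-forms \cite{So}, \cite{AS}. The decomposition in Proposition \ref{halves} adapts to normal surfaces Mendes Lopes' \cite[Theorem 3.1]{ML} and \cite[Lemma 6.2]{BD}. The way in which a symmetric square is recognized from a family of curves of self-intersection one is that of Catanese, Ciliberto and Mendes Lopes \cite[Theorem 0.20]{CCM}. The main new steps are the construction of this family by deforming a separating node (Proposition \ref{move}), the proof that the symmetric squares do not extend to threefolds (Theorem \ref{ordinary}), and the description of the base points at which every curve section is singular (Theorem \ref{special}).

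\section{Notation}\label{notation}

Varieties are projective and defined over $\CC$. Unless otherwise stated, $X$ is normal of dimension $n\ge2$, $L$ is ample and spanned, and (V) holds. When $n=2$ we write $S$ for $X$. We use the following notation:

\smallskip\noindent
$\psi:X\to Y\subset\PP^N$, the finite morphism given by $|L|$, and $d=L^n$;\\
$q=h^1(\calo_X)$, and $g$, the arithmetic genus of the curve sections of $(X,L)$;\\
$\fm_x$, the ideal sheaf of a point $x$, and $U_x=H^0(L\otimes\fm_x)$;\\
$|L-x|$, the linear system defined by $U_x$;\\
$\sim$ and $\equiv$, linear and numerical equivalence.

\smallskip
A \emph{base point} of a coherent sheaf is a point at which the global sections do not generate it, and $Bs(X,L)$ is the set of base points of $\omega_X\otimes L^{n-1}$. A \emph{line} is an integral curve $\ell$ with $L\ell=1$; it is isomorphic to $\PP^1$ via $\psi$. A \emph{scroll} is a pair $(\PP(E),\calo(1))$, with $E$ a vector bundle on a smooth curve. The variety $Y$ has \emph{minimal degree} if $\deg Y=N-n+1$. Such a variety is normal and is a cone with vertex at any of its singular points. If smooth, it is $\PP^n$, a quadric, the Veronese surface or a scroll \cite{EH}.

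For Cohen--Macaulay $X$, condition (V) says that $H^i(\omega_X\otimes L^j)=0$ for $i,j\ge1$. It holds for every ample $L$ on a normal surface \cite{Mu}, and on a variety with rational singularities by Kawamata--Viehweg vanishing on a resolution. It also holds for every ample $L$ if $X$ is as in Theorem \ref{main}. Indeed $H^i(\mathcal J\otimes\omega_X\otimes L^j)=0$ for $i,j\ge1$, where the non-lc ideal $\mathcal J$ is cosupported on the locus where $X$ is not log canonical \cite{Fn}, and this locus is finite.

If $n\ge3$ and $X'\in|L|$ is normal, the restriction sequences show that $(X',L)$ satisfies (V) and that $H^0(\omega_X\otimes L^{n-1})\to H^0(\omega_{X'}\otimes L^{n-2})$ is onto. They also give
\begin{equation}\label{restr}
H^1(\calo_X)\simeq H^1(\calo_{X'}),\qquad Bs(X',L)=X'\cap Bs(X,L).
\end{equation}
If $n=2$, every $C\in|L|$ is a Cohen--Macaulay curve with $h^0(\calo_C)=1$, the map $H^1(\calo_S)\to H^1(\calo_C)$ is injective, and the base points of $\omega_C=\omega_S\otimes L|_C$ belong to $Bs(S,L)$.

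The base scheme of $U_x$ is the finite fibre $\psi^{-1}(\psi(x))$. Let $s_1,\dots,s_n\in U_x$ be general. By Bertini's theorem and Serre's criterion, any $j\le n-2$ of them cut out a normal variety, and any $n-1$ of them cut out a reduced connected curve, a \emph{general curve section through $x$}. A point $x\in Bs(X,L)$ is called \emph{ordinary} if this curve is smooth at $x$, and \emph{special} otherwise. Thus $x$ is ordinary exactly when $X$ is smooth at $x$ and $\dim\ker d\psi_x\le1$.

Since $X$ is normal, $\Pic^0(X)$ is an abelian variety \cite{Kl}. The Poincar\'e bundle gives a morphism $\alpha:X\to \mathrm{Alb}$ to the dual abelian variety, which induces $H^1(\calo_{\mathrm{Alb}})\simeq H^1(\calo_X)$. It contracts rational curves, and it is not constant if $q>0$.

The following facts are standard.

\begin{lemma}\label{std}
\begin{itemize}
\item[a)] If $g=0$, then $\psi$ is an isomorphism onto a variety of minimal degree.
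\item[b)] If $X$ maps onto a smooth curve with fibres of $L$-degree one, then $(X,L)$ is a scroll.
\item[c)] If $n=2$ and the smooth locus of $S$ contains a line $\ell$ with $\ell^2=0$, then $(S,L)$ is a scroll.
\end{itemize}
\end{lemma}
\begin{proof}
a) Here $q=0$, so sections of $L$ lift from a general curve section and $h^0(L)=n+d$. Hence $\deg Y\ge d$, and $\psi$ is finite and birational onto a variety of minimal degree, which is normal.

b) The fibres are Cohen--Macaulay of degree one, hence integral. Each is mapped by $\psi$ finitely and birationally, thus isomorphically, onto a linear space.

c) On a resolution, $\ell$ is a fibre of a morphism to a smooth curve \cite[V.4.3]{BHPV}. The exceptional curves miss $\ell$, so they lie in fibres. The morphism therefore descends to $S$, and b) applies.
\end{proof}

\section{The key tools}

A curve $C$ is the \emph{bouquet at $x$} of its subcurves $A_1,\dots,A_r$ if they all contain $x$ and $\calo_C\subset\bigoplus\calo_{A_j}$ is the sheaf of $r$-tuples with a common value at $x$. For $r=2$ this means that $C=A_1\cup A_2$ and that $A_1\cap A_2$ is the reduced point $x$. If moreover $A_1$ and $A_2$ are smooth at $x$, we call $x$ a \emph{separating node}. The first lemma uses duality in the manner of \cite{CFHR}.

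\begin{lemma}\label{curves}
Let $C$ be a projective Cohen--Macaulay curve with $h^0(\calo_C)=1$, and let $\fm\subset\calo_C$ be the ideal of a point $x$.
\begin{itemize}
\item[a)] $x$ is a base point of $\omega_C$ if and only if $\Hom(\fm,\calo_C)\ne\CC$.
\item[b)] If $C$ is singular at $x$, then $\sHom(\fm,\calo_C)=\sEnd(\fm)$. If in addition $C$ is reduced, with normalization $\nu:C^\nu\to C$, then $\sHom(\fm,\calo_C)\subset\nu_*\calo_{C^\nu}$ and $\nu_*\omega_{C^\nu}\subset\fm\omega_C$.
\item[c)] Decompositions of $1\in\End(\fm)$ into $r$ nonzero orthogonal idempotents correspond to presentations of $C$ as a bouquet of $r$ curves at $x$. If $r\ge2$, then $x$ is a base point of $\omega_C$, and it is a separating node if $C$ is Gorenstein at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
a) As $h^1(\omega_C)=1$, the point $x$ is a base point if and only if $h^1(\fm\omega_C)\ge2$. The kernel of $\fm\otimes\omega_C\to\fm\omega_C$ has finite length, so $\sHom(\fm\omega_C,\omega_C)=\sHom(\fm,\calo_C)$. Serre duality concludes.

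b) Work in the local ring $\calo$. If a homomorphism $\fm\to\calo$ is onto, then $\fm=f\calo\oplus I$ with $f$ a nonzerodivisor. Then $fI\subset f\calo\cap I=0$, so $\fm=f\calo$ and $\calo$ is regular. This gives the equality. Now $\sEnd(\fm)$ is a finite $\calo_C$-subalgebra of the sheaf of total quotient rings. In particular it is commutative, and for reduced $C$ it lies in $\nu_*\calo_{C^\nu}$. Applying $\sHom(-,\omega_C)$ gives the last inclusion.

c) Given idempotents $e_j$, define $A_j$ by $\calo_{A_j}=\calo_Ce_j$. It contains $x$ because $C$ is connected, and $\fm=\bigoplus\fm e_j$, so $C$ is a bouquet. The converse is clear. If $r\ge2$, then $x$ is a base point by a), and
\[
\calo_C\subset\textstyle\bigoplus\calo_{A_j}\subset\bigoplus\sEnd(\fm e_j)\subset\sHom(\fm,\calo_C),
\]
where the first inclusion has colength $r-1$. The total colength is $\dim\mathrm{Ext}^1_{\calo}(\CC,\calo)$. This number is positive on any Cohen--Macaulay curve, and equals one in the Gorenstein case. In that case $r=2$ and $\sEnd(\fm e_j)=\calo_{A_j}\neq\sHom(\fm e_j,\calo_{A_j})$, so $A_j$ is smooth at $x$ by the local argument in b).
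\end{proof}

The next proposition is the form of Sommese's argument that will be needed; compare \cite[Proposition 3.1]{BD}. A statement close to b), for integral curves, is in \cite{En}.

\begin{prop}\label{key}
Let $S$ be a normal surface and let $x\in Bs(S,L)$.
\begin{itemize}
\item[a)] For every reduced $C\in|L|$ the map $H^1(\calo_S)\to H^1(\calo_{C^\nu})$ is injective.
\item[b)] If $C\in|L-x|$ is reduced and singular at $x$, then $x$ is a base point of $\omega_C$.
\item[c)] If $x$ is ordinary, then it is a base point of $\omega_C$ for some $C\in|L-x|$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Omega=H^0(\Omega^1_{\mathrm{Alb}})$, so that $H^1(\calo_S)=\overline\Omega$. For reduced $C\in|L|$ consider the hermitian form $i\int_{C^\nu}\eta\wedge\bar\zeta$ on $\Omega$. It depends only on the homology class of $C$, hence not on $C$. It is positive definite for smooth $C$, because $H^1(\calo_S)\to H^1(\calo_C)$ is injective. So it is always positive definite, which proves a).

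For any $C=\mathrm{div}(s)\in|L|$ there is an exact sequence
\[
H^0(\omega_S\otimes L)\longrightarrow H^0(\omega_C)\stackrel{\partial_s}{\longrightarrow}H^1(\omega_S),
\]
in which $\partial_s$ is dual to $H^1(\calo_S)\to H^1(\calo_C)$. For reduced $C$ let $r_s:\Omega\to H^0(\omega_{C^\nu})\subset H^0(\omega_C)$ be the pull-back. Up to a universal constant, $\gamma=\partial_s r_s:\Omega\to H^1(\omega_S)=\overline\Omega^{\,*}$ is given by the hermitian form above. Thus $\gamma$ is an isomorphism independent of $s$, and $H^0(\omega_C)$ is the sum of $r_s(\Omega)$ and the image of $H^0(\omega_S\otimes L)$. In case b) we have $r_s(\Omega)\subset H^0(\fm_x\omega_C)$ by Lemma \ref{curves} b), and the assertion follows.

For c), let $\Phi$ be the fibre of $\omega_S\otimes L$ at the smooth point $x$. Since $x$ is a base point and $H^1(\omega_S\otimes L)=0$, the coboundary map identifies $\Phi$ with $H^1(\fm_x\omega_S\otimes L)$. Multiplication by $s\in U_x$ therefore defines a map $s_*:H^1(\omega_S)\to\Phi$, linear in $s$. By naturality of coboundary maps,
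\begin{equation}\label{value}
s_*\partial_s\theta=\theta(x)\qquad\text{for } s\neq0,\ \theta\in H^0(\omega_{\mathrm{div}(s)}).
\end{equation}
For general $s$ the curve is reduced and smooth at $x$. Taking $\theta=r_s\eta$ and using the adjunction formula we get
\[
s_*\gamma(\eta)=ds(x)\wedge\alpha^*\eta(x).
\]
By linearity this holds for all $s\in U_x$.

The covectors $\alpha^*\eta(x)$ span at most a line. Otherwise some $\alpha^*(\eta_1\wedge\eta_2)\in H^0(\omega_S)$, multiplied by a section of $L$, would not vanish at $x$. As $\dim U_x\ge2$, there is $s\ne0$ with $s_*=0$, and \eqref{value} concludes.
\end{proof}

The last tool is the familiar fact that a separating node persists in codimension one.

\begin{lemma}\label{persist}
Consider a proper flat family of curves over a neighbourhood of $0\in\CC^2$, whose central fibre $A\cup B$ has a separating node $x=A\cap B$. Over a suitable nonconstant holomorphic arc through $0$, the family is the union of two proper flat families $A_t$ and $B_t$, with $A_0=A$ and $B_0=B$, meeting in a separating node $x_t$ which tends to $x$.
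\end{lemma}
\begin{proof}
Near $x$ the family is $z_1z_2=h(t)$, with $h$ holomorphic and $h(0)=0$. Choose the arc inside $\{h=0\}$. Over it, separate the two branches $z_1=0$ and $z_2=0$. The result is a proper flat family with central fibre $A\sqcup B$. By properness, after shrinking the arc, it is the disjoint union of a family containing $A$ and a family containing $B$.
\end{proof}

\section{Two classes of examples}

\subsection{Covers of cones of minimal degree}\label{cones}
Suppose that $Y$ has minimal degree $k$ and is singular at $p=\psi(x)$. Let $s_1,\dots,s_n\in U_x$ be general. The curve $C=\{s_1=\dots=s_{n-1}=0\}$ is the preimage of $k\ge 2$ lines through $p$ with linearly independent directions. Let $A_j$ be the union of the components of $C$ lying over the $j$-th line.

\begin{lemma}\label{length}
The length of $\psi^{-1}(p)$ is at most $d-k+1$. Equality holds if $C$ is a bouquet of $A_1,\dots,A_k$. If equality holds, then $Bs(X,L)\neq\emptyset$.
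\end{lemma}
\begin{proof}
Let $e_j\in H^0(\bigoplus\calo_{A_i})$ be the characteristic function of $A_j$, and let $Q=(\bigoplus\calo_{A_j})/\calo_C$. Because the lines are independent, the restriction of $U_x$ to $C$ is spanned by the $e_js_n$. So the ideal of $\psi^{-1}(p)$ in $C$, twisted by $L$, is $\bigoplus s_n\calo_{A_j}$. It has colength $d$ in $\bigoplus L|_{A_j}$, and therefore
\[
\operatorname{length}\psi^{-1}(p)=d-\operatorname{length}Q .
\]
Since $C$ is connected, the $e_j$ span a subspace of dimension $k-1$ of $H^0(Q)$. For a bouquet this subspace is all of $H^0(Q)$. This proves the first two assertions.

If equality holds, choose a nonzero section of $Q$ killed by the ideal of some point $y$. It is the class of a nonconstant linear combination of the $e_j$, which then lies in $\Hom(\fm_y,\calo_C)$. By Lemma \ref{curves} a), $y$ is a base point of $\omega_C=\omega_X\otimes L^{n-1}|_C$.
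\end{proof}

For example, let $k\ge2$, $a\ge1$, and let $S$ be the surface $w^2=F(u_0,u_1,v)$ in $\PP(1,1,k,ka+1)$, with $F$ squarefree and $L=\calo(k)$. Then $Y=\PP(1,1,k)$, $d=2k$ and $\psi_*\calo_S=\calo_Y\oplus\calo_Y(-ka-1)$. At the vertex the second summand is minimally generated by the $k$ monomials of degree $k-1$ in $u_0,u_1$. So the fibre has length $k+1=d-k+1$.

When $k=2$ and $F(0,0,1)\ne0$ we obtain case iii) of Theorem \ref{main}. The smooth surfaces of this type appear in \cite{Fj} and \cite[5.1]{BD}. Here $S$ avoids the singular points of the weighted projective space, so $H=\calo_S(1)$ is invertible, $H^2=1$, $K=(2a-3)H$ and $q=0$. The pencil $|H|$ has the single simple base point $u_0=u_1=0$, and its general member is smooth of genus $a$. The sections of $K+L$ are the forms of degree $2a-1$ in $u_0,u_1,v$, so this point is also the base locus of $|K+L|$.

\subsection{Symmetric squares}\label{squares}
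This is the family of \cite[5.2]{BD}. Let $T$ be a smooth curve of genus $q\ge1$ and let $|D|$ be a $g^1_2$ on it. Let $L_D$ be the pull-back of $\calo(1)$ under the induced quadruple cover $T^{(2)}\to\PP^2$. The curves $T_t=t+T$ satisfy
\[
T_t^2=1,\qquad L_D\equiv2T_t,\qquad L_D|_{T_t}=D.
\]
The irregularity is $q$, the sectional genus is $2q$, and $H^0(L_D)=\mathrm{Sym}^2H^0(D)$ has dimension three. The branch locus consists of the diagonal conic and of its $2q+2$ tangent lines $z+\PP^1$, where $z$ is a branch point of $T\to\PP^1$.

The sections of $K+L_D$ are the elements of $\bigwedge^2H^0(K_T+D)$. They all vanish at $\xi\in T^{(2)}$ if and only if $\xi$ fails to impose two conditions on $|K_T+D|$, that is, if and only if $\xi\in|D|$. So the base locus is the smooth rational curve $|D|$.

\section{Ordinary base points}\label{secord}

Throughout this section \emph{$Bs(X,L)$ is nonempty and all its points are ordinary}. In particular $X$ is smooth at each of them. The first three statements concern surfaces.

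\begin{prop}\label{halves}
Let $n=2$ and $g>0$, and suppose that $(S,L)$ is not a scroll. Then there are effective Cartier divisors $A\equiv B$ with $A+B\in|L|$ and $A^2=1$, and a smooth point $x$ of $S$, such that either
\begin{itemize}
\item[a)] $A$ and $B$ meet in a separating node at $x$, or
\item[b)] $A=B$, $A$ is smooth at $x$, and $\calo_A(A)\simeq\calo_A(x)$.
\end{itemize}
\end{prop}
\begin{proof}
By Proposition \ref{key} c) there is $C\in|L|$ such that $\omega_C$ has a base point $x$. We may assume that $C$ is singular at $x$. Indeed, suppose it is smooth there. Lemma \ref{curves} a) gives a morphism $\phi:C\to\PP^1$ whose only pole is a simple pole at $x$. It maps the component $\Gamma$ through $x$ isomorphically and contracts the others. For general $c\in\CC$ the function $1/(\phi-c)$ shows that $\phi^{-1}(c)$ is a base point of $\omega_C$. Hence so is every point of $\Gamma$. Since $g>0$ we have $C\neq\Gamma$, and we replace $x$ by a point where $\Gamma$ meets another component.

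The surface is smooth at $x$, because $x\in Bs(S,L)$. Let $\fm=\fm_x\calo_C$. By Lemma \ref{curves}, the finite dimensional commutative algebra $\End(\fm)$ is not $\CC$. So it contains a nontrivial idempotent or an element $\epsilon\neq0$ with $\epsilon^2=0$.

In the first case $C=A+B$ has a separating node at $x$. The divisors $A$ and $B$ are Cartier, since they are disjoint away from $x$. Moreover $AB=1$, $A^2=LA-1$ and $B^2=LB-1$. If $LA=1$, then $A$ is a line and a Cartier divisor, so $S$ is smooth along it, and Lemma \ref{std} c) gives a scroll. The same applies to $B$. Thus $A^2,B^2\ge1$, and the Hodge index theorem gives $A^2=B^2=1$ and $A\equiv B$. This is a).

In the second case $\epsilon$ is not regular at $x$, because $h^0(\calo_C)=1$. Let $\mu:\tilde S\to S$ be the minimal resolution and $\tilde C=\mu^*C$. Then $\epsilon$ pulls back to $\tilde\epsilon:\fm_x\calo_{\tilde C}\to\calo_{\tilde C}$. Let $\tilde B\le\tilde C$ be the largest subdivisor on which $\tilde\epsilon$ vanishes generically, and let $\tilde A=\tilde C-\tilde B$. Then $x\in\tilde A$, and $\epsilon^2=0$ gives $\tilde A\le\tilde B$. As divisors on $\tilde S$ have no embedded points, $\tilde\epsilon$ induces an injection
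\begin{equation}\label{eps}
\fm_x\calo_{\tilde A}\longrightarrow\calo_{\tilde A}(-\tilde B)
\end{equation}
with cokernel of finite length. By Riemann--Roch this length is $1-\tilde A\tilde B$. The nef and big divisor $\tilde C$ is $1$-connected \cite{Ra}. So $\tilde A\tilde B=1$ and \eqref{eps} is an isomorphism. In particular $\tilde A$ is smooth at $x$. Note that $L\tilde A\ge1$, since $x\in\tilde A$.

Suppose that $L\tilde A=1$. Then $\ell=\mu_*\tilde A$ is a line with $2\ell\le C$, and $\epsilon$ factors through a nonzero map $\fm_x\calo_\ell\to\calo_C$. For any $y\in\ell$ the composition
\[
\fm_y\calo_C\longrightarrow\fm_y\calo_\ell\simeq\fm_x\calo_\ell\longrightarrow\calo_C
\]
is neither zero nor injective, so it is not a scalar. Hence $\ell\subset Bs(S,L)$, and $S$ is smooth along $\ell$. It follows that $\ell$ is a connected component of $\tilde A$. Now \eqref{eps} gives $\ell\tilde B=1$, so $\ell^2=\ell\tilde A=0$. By Lemma \ref{std} c) we have a scroll, which is excluded.

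Therefore $L\tilde B\ge L\tilde A\ge2$. As before $\tilde A^2=1$ and $\tilde A\equiv\tilde B$, and so $\tilde A=\tilde B$. Put $A=\mu_*\tilde A$. If $y\in C\setminus\{x\}$ and $e\in\calo_{S,y}$ lifts $\epsilon$, then by \eqref{eps} $\mu^*e$ generates $\calo_{\tilde S}(-\tilde A)$ along $\mu^{-1}(y)\subset\tilde A$. Thus $e$ is a local equation of $A$. So $A$ is Cartier, $C=2A$, and $\epsilon$ gives an isomorphism $\calo_A(-x)\simeq\calo_A(-A)$. This is b).
\end{proof}

In this situation let $\mathcal D$ be the set of effective Cartier divisors numerically equivalent to $A$. Since $A$ is ample and $A^2=1$, every $A'\in\mathcal D$ is integral. By adjunction $p_a(A')=g/2\ge1$. Hence a line bundle of degree $e\ge1$ on $A'$ has at most $e$ independent sections. In particular $h^0(L|_{A'})=2$, and $H^0(L)\to H^0(L|_{A'})$ is onto because $L$ is ample and spanned.

\begin{prop}\label{move}
Under the hypotheses of Proposition \ref{halves}, the set $\mathcal D$ is infinite.
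\end{prop}
\begin{proof}
It is enough to find infinitely many curves $A_t+B_t\in|L|$ with $LA_t=2$, such that $A_t$ and $B_t$ meet in a separating node at a smooth point of $S$. Indeed $A_t$ is then Cartier with $A_t^2=1$, and $L\equiv2A_t$ by the Hodge index theorem. In case a) such curves are obtained by applying Lemma \ref{persist} to a net in $|L|$ containing $A+B$.

In case b) the two sheets of $2A$ are first separated by deforming to the normal cone. Let $a\in H^0(\calo_S(A))$ define $A$, and let $u\in H^0(\calo_A(A))$ define $x$. Choose $s_0,s_1\in H^0(L)$ with $s_0(x)\ne0$ and $s_1|_A=u^2$. In the total space of $\calo_S(A)$, with tautological section $z$, consider the curves
\[
C_t:\qquad a=t_1z,\qquad z^2=s_1+t_2s_0,\qquad t=(t_1,t_2)\in\CC^2 .
\]
The family is finite over $S\times\CC^2$, hence proper over $\CC^2$. It is flat, because its fibres are curves cut out by two equations in a Cohen--Macaulay threefold. The central fibre consists of the two copies $z=\pm u$ of $A$, which meet in a separating node over $x$. Take the arc given by Lemma \ref{persist}.

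Trivialize $\calo_S(A)$ near $x$ by a square root of $s_0$, so that $u$ is a local coordinate on $A$. For $t_1=0$ and $t_2\neq0$ the curve $C_t$ is given there by $z^2=u^2+t_2$, and is smooth. So $t_1$ does not vanish identically on the arc. For $t_1\ne0$ the projection to $S$ maps $C_t$ isomorphically onto the member $a^2=t_1^2(s_1+t_2s_0)$ of $|L|$. The sections $a^2,s_1,s_0$ are linearly independent, so the arc yields infinitely many curves of the required kind.
\end{proof}

\begin{theo}\label{surface}
Under the hypotheses of Proposition \ref{halves}, $(S,L)\simeq(T^{(2)},L_D)$ for some $T$ and $D$ as in \ref{squares}.
\end{theo}
\begin{proof}
We first show that $h^0(A')=1$ for all $A'\in\mathcal D$. Otherwise $h^0(A')=2$, since $h^0(A'|_{A'})\le1$. Let $u_0,u_1$ be a basis, with common zero $y$. As $h^0(L)\ge3$, there is $B'\in|L-A'|$, and $B'\in\mathcal D$. Since $h^0(A'|_{B'})\le1$, some member of $|A'|$ contains $B'$, hence equals it. So $L\sim2A'$ and $h^0(L)\le h^0(A')+2=4$. It follows that $U_y=\langle u_0^2,u_0u_1,u_1^2\rangle$, so every member of $|L-y|$ is singular at $y$. But $u_0u_1=0$ has a separating node at $y$. By Lemma \ref{curves} c), $y$ is a special base point, a contradiction.

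Next, let $M\equiv0$ be a line bundle on $S$ and $A'\in\mathcal D$. Since $A'-M$ is ample, $H^1(M-A')=0$. Therefore
\begin{equation}\label{lef}
M|_{A'}\simeq\calo_{A'}\quad\Longrightarrow\quad M\simeq\calo_S .
\end{equation}
Two distinct members of $\mathcal D$ meet in one reduced point. If three distinct members $A',A'',A'''$ had a common point, then $A''$ and $A'''$ would cut the same divisor on $A'$. By \eqref{lef} they would be linearly equivalent, which is impossible. So at most two members pass through any point.

The set $\mathcal D$ is parametrized by a projective scheme. Indeed the scheme of effective Cartier divisors is projective over $\Pic(S)$, and a numerical class in $\Pic(S)$ is a finite union of translates of $\Pic^0(S)$ \cite{Kl}. By Proposition \ref{move} this scheme contains an integral curve. Let $T$ be its normalization and let $\mathcal A\subset S\times T$ be the corresponding family $\{A_t\}$.

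Then $\mathcal A$ is an integral Cartier divisor, finite over $S$ and therefore flat over $S$. The map $(t,t')\mapsto A_t\cap A_{t'}$, defined when $A_t\neq A_{t'}$, has finite fibres and is thus dominant. So a general point of $S$ lies on $A_t$ for exactly two values of $t$, and $\mathcal A\to S$ has degree two. This defines a morphism $\rho:S\to T^{(2)}$ with $\rho^*T_t=A_t$. It is finite because $A_t$ is ample, and has degree one because $A_t^2=T_t^2$. Hence $\rho$ is an isomorphism.

Now $T\simeq A_t$ has positive genus, and $D=L|_{A_t}$ is a $g^1_2$. Finally \eqref{lef}, applied to $L-L_D$, gives $L\simeq L_D$.
\end{proof}

\begin{theo}\label{ordinary}
Let $n\ge2$ and $g>0$. Then $(X,L)$ is a scroll, or $n=2$ and $(X,L)\simeq(T^{(2)},L_D)$.
\end{theo}
\begin{proof}
We use induction on $n$, starting from Theorem \ref{surface}. Let $n\ge3$ and $x\in Bs(X,L)$. Let $X'$ be a general member of $|L-x|$ or of $|L|$. It is smooth at the points of $X'\cap Bs(X,L)$. This follows from Bertini's theorem away from the finite set $\psi^{-1}(\psi(x))$, and from $d\psi\ne0$ at the base points in that set. By \eqref{restr} all base points of $(X',L)$ are ordinary.

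If $X'$ meets $Bs(X,L)$, then by induction either $X'$ is a scroll and $g=q$, or $n=3$, $X'$ is a symmetric square and $g=2q$. The numbers $g$ and $q$ are those of $X$. So $q>0$, and the same alternative holds for all such $X'$.

Suppose that $g=q$, and fix a general $X'\in|L-x|$. The general members of $|L-x|$ are scrolls, so a dense subset of $X$ is covered by lines. Every line is contracted by $\alpha$ and meets the ample divisor $X'$. Hence $\alpha(X)=\alpha(X')$, and this is a curve. Let $G$ be a general fibre of the Stein factorization of $\alpha$. The intersection $G\cap X'$ is a reduced union of fibres of the scroll $X'$. It is connected, being an ample divisor on a variety of dimension at least two. Thus $L^{n-1}G=1$, and $(X,L)$ is a scroll by Lemma \ref{std} b).

Suppose that $n=3$ and $g=2q$. By \ref{squares}, $Bs(X,L)$ contains a curve. So a general member of $|L|$ meets it, and is a symmetric square. Hence $h^0(L)=4$ and $\psi:X\to\PP^3$ is flat of degree four. A general plane section of its branch surface is the union of a smooth conic and $2q+2$ tangent lines. The branch surface is therefore the union of an irreducible quadric and of $2q+2$ planes, each of which meets the quadric in a single line. This forces the quadric to be a cone, and all the planes to contain its vertex $v$.

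A general line $\ell\subset\PP^3$ through $v$ meets the branch surface only at $v$. So the cover is trivial over $\ell\setminus\{v\}\simeq\CC$. Consequently a general point of $X$ is joined by a rational curve to the finite set $\psi^{-1}(v)$. Then $\alpha$ is constant, which contradicts $q>0$.
\end{proof}

\section{Special base points}

The assumption of Section \ref{secord} is now dropped.

\begin{theo}\label{special}
Let $x\in Bs(X,L)$ be special. Then $Y$ is a variety of minimal degree $k\ge2$, singular at $p=\psi(x)$. A general curve section through $x$ is the bouquet at $x$ of the curves $A_1,\dots,A_k$ of \ref{cones}.
\end{theo}
\begin{proof}
Let $s_1,\dots,s_n\in U_x$ be general, $C=\{s_1=\dots=s_{n-1}=0\}$ and $\fm=\fm_x\calo_C$. For $i\le n-1$ let $S_i$ be the normal surface obtained by omitting the equation $s_i=0$. By \eqref{restr} and Proposition \ref{key} b), $x$ is a base point of $\omega_C$. As $C$ is reduced, Lemma \ref{curves} gives $\End(\fm)\simeq\CC^r$ with $r\ge2$. Let $e_1,\dots,e_r$ be the primitive idempotents.

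\emph{Step 1. The section $\sigma=e_js_n\in H^0(\fm\otimes L|_C)$ extends to $S_i$.} Let $\xi\in H^1(\calo_{S_i})$ be the obstruction given by the sequence
\[
0\to\calo_{S_i}\stackrel{s_i}{\longrightarrow}L|_{S_i}\to L|_C\to0 .
\]
The curve $C'=S_i\cap\{s_n=0\}$ is also a general curve section through $x$. So it is reduced and singular at $x$. The sequence remains exact when pulled back to $C'^\nu$. By Proposition \ref{key} a), it is enough to show that at each point of $C\cap C'$ a local extension $\tilde\sigma$ of $\sigma$ becomes divisible by $s_i$ on $C'^\nu$.

Away from $x$ the function $e_j$ is locally $0$ or $1$. There we take $\tilde\sigma=0$ or $\tilde\sigma=s_n$, and both vanish on $C'$. At $x$, after trivializing $L$, the inclusion $e_j\fm\subset\calo_C$ gives $\fm_x\tilde\sigma\subset(s_i,s_n)$. Thus the rational function $\tilde\sigma/s_i$ on $C'$ multiplies the maximal ideal of $\calo_{C',x}$ into $\calo_{C',x}$. By Lemma \ref{curves} b) it is regular on $C'^\nu$ above $x$. Hence $\xi=0$.

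\emph{Step 2. The section $\sigma$ extends to $X$.} Since $H^h(L^{1-h})=0$ for $2\le h\le n-1$, the Koszul complex of $s_1,\dots,s_{n-1}$ shows that $H^1(\calo_X)^{n-1}\to H^1(\mathcal I_C\otimes L)$ is onto. Write the obstruction to extending $\sigma$ as $\sum s_i\xi_i$, with $\xi_i\in H^1(\calo_X)$. Then $\xi_i|_{S_i}$ is the obstruction to extending $\sigma$ to $S_i$, so it vanishes. By \eqref{restr}, $\xi_i=0$ for all $i$. We obtain sections $\sigma_j\in U_x$ with $\sigma_j|_C=e_js_n$.

\emph{Step 3. The shape of $Y$.} Let $Z\subset\PP^{N-1}$ be the closure of the projection of $Y$ from $p$. The curve $C\setminus\psi^{-1}(p)$ is the preimage of a general linear space $\Lambda\subset\PP^{N-1}$ of codimension $n-1$. If $\dim Z=n$ it would be irreducible, by Bertini's theorem \cite[Theorem 3.3.1]{La}, against $r\ge2$. So $\dim Z=n-1$, and $Y$ is the cone over $Z$ with vertex $p$.

Let $Z\cap\Lambda=\{z_1,\dots,z_k\}$, where $k=\deg Z=\deg Y$. As $e_j=\sigma_j/s_n$ on $C$, the idempotents are pulled back from functions on $Z\cap\Lambda$. They therefore partition this set into $r$ nonempty blocks. In particular $k\ge2$, and $\dim\Lambda=N-n\ge1$.

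We show by a uniform position argument that each block is a single point. The triples $(\Lambda,z,z')$ with $z\ne z'$ in $Z\cap\Lambda$ form an irreducible variety, namely a Grassmann bundle over the complement of the diagonal in $Z\times Z$. It is generically finite over the Grassmannian of the spaces $\Lambda$. Two points $z,z'$ lie in different blocks exactly when $Z\cap\Lambda$ splits into two subsets, one containing $z$ and the other $z'$, such that the corresponding subcurves of $C$ intersect in the reduced point $x$. This is a constructible condition. For general $\Lambda$ it holds for some pair, so for general $\Lambda$ it holds for every pair.

Thus $r=k$, and $C$ is the bouquet of the curves lying over the $k$ lines. The linear forms $\sigma_j$ show that $z_1,\dots,z_k$ are linearly independent in $\Lambda$. Hence $k\le N-n+1$, and $Y$ has minimal degree. Being a cone of degree at least two, it is singular at $p$.
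\end{proof}

\begin{prop}\label{gor}
If $X$ is Gorenstein and has a special base point $x$, then $(X,L)$ is a quadric or a surface as in Theorem \ref{main} {\rm iii)}.
\end{prop}
\begin{proof}
Keep the notation of the previous proof, and put $S=S_1$ and $\delta=\deg\psi$. By Lemma \ref{curves} c), $k=2$ and $C=A_1+A_2$ has a separating node at $x$. So $Y$ is a normal quadric, and $\psi(S)$ is a quadric cone with vertex $p$. Since $C$ is reduced, the tangent planes to this cone along the two lines pull back to $2A_1$ and $2A_2$. Hence $2A_1\sim2A_2\sim L|_S$ and $LA_1=d/2=\delta$.

Near $x$ the normal surface $S$ is a one-parameter deformation of a node. It thus has an equation $z_1z_2=t^m$, with $m\ge1$ and $C=\{t=0\}$. We may suppose that $z_1$ defines $mA_2$, and then $z_1$ has a simple zero on $A_1$. Computing the degree of $2mA_2\sim mL$ on $A_1$ gives $m\delta=2$. If $\delta=1$, then $X\simeq Y$.

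Let $\delta=2$ and $m=1$. Then $S$, and hence $X$, is smooth at $x$. We have $Y=X/\iota$ for an involution $\iota$. It preserves $A_1$ and $A_2$, so it fixes $x$. It fixes no component of the reduced curve $C$ pointwise, so it acts as $-1$ on $T_xS$. It acts trivially on the normal space to $S$, whose equations come from $Y$. Thus $Y$ is locally $(\CC^2/\pm1)\times\CC^{n-2}$ at $p$. So the quadric $Y$ has rank three, that is, $Y=\PP(1,1,2,\dots,2)$ embedded by $\calo(2)$. Denote its coordinates by $u_0,u_1$ and $v=(v_1,\dots,v_{n-1})$.

The anti-invariant part of $\psi_*\calo_X$ is reflexive of rank one, so it is $\calo_Y(-c)$ for some $c$. The multiplication is given by a nonzero form $F$ of degree $2c$. The integer $c$ is odd, because the fibre over $p$ has length three by Lemma \ref{length}. Also $c\ne1$, because $h^0(L)=h^0(\calo_Y(2))$. Therefore $c=2a+1$ with $a\ge1$, and
\[
X=\{w^2=F\}\subset\PP(1,1,2,\dots,2,c),\qquad\omega_X=\calo_X(c-2n).
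\]

Suppose that $F(0,0,v)=0$ for some $v\ne0$. Near the point $(0,0,v,0)$, $X$ is the quotient of a normal affine hypersurface by the involution which changes the signs of $u_0,u_1,w$. Since $c-2n$ is odd, $\omega_X$ is the module of odd functions. If this module had a single generator, $u_0$ and $u_1$ would both vanish on the zero divisor of that generator. But $u_0=u_1=0$ has codimension two. As $X$ is Gorenstein, $F(0,0,v)$ has no nontrivial zero. This means that $n=2$ and $F(0,0,1)\neq0$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{general} and \ref{mixed}}

If $g=0$, then $\omega_X\otimes L^{n-1}$ has negative degree on the general curve sections. On a scroll it has negative degree on the lines in the fibres. In both cases it has no sections.

\begin{proof}[Proof of Theorem \ref{general}]
The listed pairs have base points, by the above observation, Lemma \ref{length} and \ref{squares}. Conversely, let $Bs(X,L)\neq\emptyset$. If there is a special base point, Theorem \ref{special} and Lemma \ref{length} give case iii), or case i) when $\deg\psi=1$. Otherwise Lemma \ref{std} a) and Theorem \ref{ordinary} give case i), ii) or iv).
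\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We only use that $X$ is normal and Gorenstein and satisfies (V). The base loci of the listed pairs were found above, in \ref{cones} and in \ref{squares}. Conversely, if there is a special base point, Proposition \ref{gor} applies. Suppose that there are base points and that all are ordinary. If $g>0$, Theorem \ref{ordinary} applies. If $g=0$, every point is a base point, so $X$ is smooth. By Lemma \ref{std} a) it is a smooth variety of minimal degree, and we are in case i) or ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Suppose that $K+L_1+\dots+L_{n-1}$ is nef and has a base point $x$. Cut $X$ successively with general members of $|L_i-x|$, $i\ge3$. As in Section \ref{notation}, the sections are normal and Gorenstein, they satisfy (V) for every ample line bundle restricted from $X$, and sections of the adjoint bundle lift at each step. So we may assume that $n=3$, keeping only these hypotheses. By its proof, Theorem \ref{main} still applies to $(X,L_1)$.

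Let $S\in|L_1-x|$ be general. Then $K_S+L_2$ is nef and has a base point at $x$. So $(S,L_2)$ is of type iii) or iv) in Theorem \ref{main}, and $L_1L_2^2=4$. By symmetry $L_1^2L_2=4$. In both types, a dense subset of $S$ is covered by smooth Cartier curves $A$ of positive genus with $A^2=1$ and $L_2|_S\equiv2A$. They satisfy $L_1A=2$. Hence the morphism given by $L_1|_S$ maps each of them onto a line.

Choose $A$ through a point where this morphism is an immersion. Take a hyperplane which contains the image of $A$ but not the tangent plane at that point. It pulls back to a divisor $A+B\in|L_1|_S|$ with $A\not\subset B$ and $AB=1$. Then $(K_X+2L_1)|_A=K_A+B|_A$ has a base point at $A\cap B$. So $K_X+2L_1$ is not spanned.

The sectional genus of $(X,L_1)$ is at least the genus of $A$. By Theorem \ref{main}, $(X,L_1)$ is therefore a scroll $\PP(E)$ over a curve of positive genus. Then $(S,L_1)$ is a scroll over the same curve, so $S$ is irregular with $p_g=0$. Type iii) is regular and $p_g(T^{(2)})=\binom q2$. Thus $S=T^{(2)}$ with $T$ elliptic, and the base curve is elliptic.

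The numerical classes on $S$ are generated by $A$ and the ruling $f$, with $Af=1$. From $L_1f=1$ and $L_1A=2$ we get $L_1|_S\equiv A+f$, so $\deg E=L_1^3=3$. Since $E$ is ample on an elliptic curve, $h^0(L_1)=h^0(E)=3$. This is impossible for an ample and spanned line bundle on a threefold.
\end{proof}

\begin{rem}\label{sharp}
Without the vanishing in (V) the theorems fail, even for Gorenstein threefolds and very ample $L$. The following example is in the spirit of \cite{AJ}. Let $b\ge2$ and let $P=\PP(\calo(1)\oplus\calo(b)^{\oplus3})$ over $\PP^1$, with very ample tautological class $L$ and fibre $f$. Let $y_1,y_2,y_3$ be a basis of $H^0(L-bf)$ and let $X=\{y_1^4+y_2^4+y_3^4=0\}$. This threefold is normal and Gorenstein, and its singular locus is the line $\ell=\{y_1=y_2=y_3=0\}$. By adjunction $K_X=-(b+1)f$. So $(K_X+2L)\ell=1-b<0$, and $K_X+2L$ is not spanned. But $\psi$ is an embedding, and $X$ is singular and maps onto a curve of genus three, so it belongs to neither list.
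\end{rem}

\begin{thebibliography}{99}
\bibitem{AS} M. Andreatta, A. J. Sommese, \emph{On the adjunction mapping for singular projective varieties}, Forum Math. 1 (1989), 143--152.
\bibitem{AJ} D. Arapura, D. B. Jaffe, \emph{On Kodaira vanishing for singular varieties}, Proc. Amer. Math. Soc. 105 (1989), 911--916.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BS} M. C. Beltrametti, A. J. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.
\bibitem{BD} G. M. Besana, S. Di Rocco, \emph{On polarized surfaces of low degree whose adjoint bundles are not spanned}, arXiv:math/0009122.
\bibitem{CCM} F. Catanese, C. Ciliberto, M. Mendes Lopes, \emph{On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. 350 (1998), 275--308.
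\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.
\bibitem{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.
\bibitem{En} M. Enokizono, \emph{Vanishing theorems and adjoint linear systems on normal surfaces in positive characteristic}, arXiv:2104.00197.
\bibitem{Fn} O. Fujino, \emph{Theory of non-lc ideal sheaves: basic properties}, Kyoto J. Math. 50 (2010), 225--245.
\bibitem{Fj} T. Fujita, \emph{On hyperelliptic polarized varieties}, T\^ohoku Math. J. 35 (1983), 1--44.
\bibitem{KM} T. Kawachi, V. Ma\c{s}ek, \emph{Reider-type theorems on normal surfaces}, J. Algebraic Geom. 7 (1998), 239--249.
\bibitem{Kl} S. L. Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.
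\bibitem{LT} A. Larsen, A. Tenie, \emph{Reider-type theorems on normal surfaces via Bridgeland stability}, arXiv:2411.09107.
\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{ML} M. Mendes Lopes, \emph{Adjoint systems on surfaces}, Boll. Un. Mat. Ital. A (7) 10 (1996), 169--179.
\bibitem{Mu} D. Mumford, \emph{Pathologies III}, Amer. J. Math. 89 (1967), 94--104.
\bibitem{Ra} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. 36 (1972), 41--51.
\bibitem{Re} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.
\bibitem{Sa} F. Sakai, \emph{Reider--Serrano's method on normal surfaces}, in: Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990, 301--319.
\bibitem{So} A. J. Sommese, \emph{Hyperplane sections of projective surfaces I. The adjunction mapping}, Duke Math. J. 46 (1979), 377--401.
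\bibitem{SV} A. J. Sommese, A. Van de Ven, \emph{On the adjunction mapping}, Math. Ann. 278 (1987), 593--603.
\end{thebibliography}

\end{document}
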